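\documentclass[12pt]{article}

\title{One Potential Is Enough: A Short Analysis of Energy-Efficient Maximal Matching in Radio Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{fullpage}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Prob}[1]{\mathbb{P}\left(#1\right)}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\partner}{\texttt{partner}}

\begin{document}

\maketitle

\begin{abstract}
Dani, Gupta, Hayes, and Pettie showed that a radio network of unknown topology can find a maximal matching, with high probability, in $O(\Delta\log n)$ timesteps and with $O((\log n)(\log\Delta))$ energy per node. Here $n$ and $\Delta$ are known upper bounds on the number of nodes and on the degrees.

We give a short proof of their theorem, for the same algorithm and with the same constants. Maximality follows from a one-round inequality for a single exponential potential. The argument needs no phases, no time windows, and no union bound over time.
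\end{abstract}

\section{Introduction}

A battery-powered wireless device pays for using its radio, whether it transmits or only listens. The energy model of Chang \emph{et al.}~\cite{chang2018energy} captures this by charging one unit for each timestep in which a node is awake. Saving energy in this model is delicate: a sleeping node misses its messages, and so does a listening node with two transmitting neighbors.

Dani, Gupta, Hayes, and Pettie~\cite{dghp} found that a very simple protocol nevertheless computes a maximal matching at low cost. Unmatched nodes wake at random, at a common rate that slowly rises, and attempt a handshake with a neighbor. The protocol is reproduced below as Algorithm~\ref{alg:main}; it has a constant parameter $C$. The purpose of this paper is to give a simpler proof of their main theorem.

\begin{theorem}[{\cite[Theorem 1.1]{dghp}}]\label{thm:main}
Let $n,\Delta\ge2$ and $C\ge1000$, and let $G$ be a graph with at most $n$ nodes and all degrees at most $\Delta$. In every execution, Algorithm~\ref{alg:main} stops after $O(\Delta\log n)$ timesteps with a matching $M$ in which each matched node knows its partner. With probability at least $1-1/n^2$, the matching $M$ is maximal and no node spends more than $2C(\log n)(\log\Delta)$ energy.
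\end{theorem}

The value $C=1000$ is the one suggested in~\cite{dghp}. Logarithms are natural; the base-$2$ version follows by replacing $C$ with $C/\ln2$. The hypothesis $\Delta\ge2$ is implicit in~\cite{dghp}, since the energy bound is zero at $\Delta=1$. In that case our proof gives the theorem with $\log2$ in place of $\log\Delta$.

\subsection{Techniques}

Suppose that the waking rate is $r$, and that an unmatched node has $d$ unmatched neighbors. Call $rd$ its \emph{load}. All loads start below $1/3$. The rate ends at $1/2$, so if all loads end below $1/2$, then the matching is maximal. The task is therefore to keep the loads below $1/2$.

Give each unmatched node the weight $e^{Krd}$, where $K=\Theta(\log n)$. While all loads are below $1/2$, two things affect this weight in a round.
\begin{itemize}
\item The node is matched, and its weight vanishes, with probability at least $dr^2/8$.
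\item The rate rises by at most $r^2/(8K)$, which multiplies the weight by at most $e^{dr^2/8}$.
\end{itemize}
The first effect pays for the second, \emph{whatever the value of $d$}. So the total weight, which starts below $ne^{K/3}$, is unlikely ever to reach $e^{K/2}$. This is the whole proof of maximality. It also explains the schedule of~\cite{dghp}: a rate whose increments are proportional to $r^2$ is, to first order, one whose reciprocal falls linearly.

\subsection{Related Work}

The proof in~\cite{dghp} considers the first round in which some load reaches $1/2$. It locates a preceding window of rounds throughout which one node had load at least $1/3$, introduces indicators for that node's missed opportunities, and bounds their product by iterated conditioning. It then estimates the sum of the rates over the window by an integral, and takes a union bound over nodes and rounds. Lemma~\ref{lem:potential} below replaces all of these steps.

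The simplest other analysis we know is outlined by Chang and Guan~\cite[Section 2.2]{changguan}. They change the algorithm to run in stages with degree bounds $\Delta,\Delta/2,\Delta/4,\ldots$, and argue that each stage halves the maximum degree with high probability. Such halving arguments are familiar from parallel greedy algorithms; see Blelloch, Fineman, and Shun~\cite{bfs}. They single out the high-degree nodes of a stage, prove a tail bound over the rounds of that stage, and combine the stages by induction and a union bound. Our argument treats all degrees alike, looks at only one round, and applies directly to the original schedule.

The algorithm, the notation, and the thresholds $1/3$ and $1/2$ come from~\cite{dghp}. Lemmas~\ref{lem:handshake} and~\ref{lem:round} are versions of their Lemmas~5.1 and~5.2, proved here from scratch; the second is weaker than theirs and needs only a union bound. The energy estimate also follows their approach, with a slightly finer count that leaves room for a tail bound when $\Delta=2$. Bounding a failure probability by a sum of exponential weights is a classical device, as in the potential of Erd\H{o}s and Selfridge~\cite{es} and the pessimistic estimators of Raghavan~\cite{raghavan}. Our contribution is the choice of a potential that makes this device work here.

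\section{Preliminaries}

\subsection{Radio Networks and Energy Usage}

The network is an undirected graph $G=(V,E)$. As in~\cite{dghp}, each node knows $n$ and $\Delta$, has a distinct $O(\log n)$-bit ID, and has private random bits. It knows nothing else about $G$. We identify nodes with their IDs.

In each synchronous \emph{timestep}, a node sends an $O(\log n)$-bit message, listens, or sleeps. A listener receives a message precisely when exactly one of its neighbors sends, and it cannot tell a collision from silence. The \emph{energy} of a node is the number of timesteps in which it sends or listens.

\subsection{A Tail Bound}

The only outside result we use is Chernoff's bound~\cite[Theorem 1.1 and Exercise 1.1]{dp}. If $X$ is a sum of independent random variables with values in $[0,1]$, and $\Exp X\le\mu$, then
\begin{equation}\label{eq:chernoff}
\Prob{X>(1+\delta)\mu}\le e^{-\delta^2\mu/3}\qquad\text{for }0<\delta<1.
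\end{equation}

\section{Notation}

A \emph{round} consists of three timesteps. The algorithm runs for $T=\lfloor C\Delta\log n\rfloor$ rounds. We put $L=T/\Delta$, so that
\[
998\log n\le L\le C\log n.
\]

Let $V(t)$ be the set of nodes still unmatched after round $t$, with $V(0)=V$. For $v\in V(t)$, let $d(v,t)$ be the number of neighbors of $v$ in $V(t)$. Both $V(t)$ and $d(v,t)$ can only shrink as $t$ grows. The final matching is \emph{maximal} exactly when $d(v,T)=0$ for all $v\in V(T)$.

\section{Maximal Matching Algorithm}

A node that wakes in a round takes one of two roles. A \emph{recruiter} announces itself, an \emph{accepter} answers an announcement, and the recruiter confirms the answer. The probability of waking in round $t$ is
\[
r(t)=\frac{1}{2+3\left(1-\frac{t-1}{T}\right)\Delta}=\frac{1}{2+3(T+1-t)/L}.
\]
We also use this formula for $t=T+1$.

\begin{algorithm}[ht]
\caption{The algorithm of~\cite{dghp}, as run by node $v$. The node sleeps whenever it has no instruction.}\label{alg:main}
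\begin{algorithmic}[1]
\State $\partner\gets\texttt{null}$
\For{$t=1,\dots,T$, as long as $\partner=\texttt{null}$}
  \State Draw a role: recruit or accept with probability $r(t)/2$ each, otherwise sleep.
  \If{the role is recruit}
    \State Timestep 1: send $v$.
    \State Timestep 2: listen.
    \State Timestep 3: if a pair $(v,w)$ was heard, set $\partner\gets w$ and send $(v,w)$.
  \ElsIf{the role is accept}
    \State Timestep 1: listen.
    \If{an ID $u$ was heard}
      \State Timestep 2: send $(u,v)$.
      \State Timestep 3: listen; on hearing a pair $(x,v)$, set $\partner\gets x$.
    \EndIf
  \EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

The proof of maximality uses three properties of the schedule:
\begin{equation}\label{eq:schedule}
r(1)\Delta<\frac13,\qquad r(T+1)=\frac12,\qquad r(t+1)-r(t)\le\frac{4r(t)^2}{L}\quad(1\le t\le T).
\end{equation}
The first two are immediate. For the third, $1/r(t)-1/r(t+1)=3/L$ gives $r(t+1)-r(t)=3r(t)r(t+1)/L$, and also $r(t+1)/r(t)=1+3r(t+1)/L\le4/3$.

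\section{Maximal Matching Analysis}

We first check that the handshake never leaves two nodes in disagreement.

\begin{lemma}\label{lem:handshake}
In every execution, the \partner\ variables describe a matching of $G$ after each round.
\end{lemma}

\begin{proof}
Only recruiters send in timesteps 1 and 3, and only accepters send in timestep 2. Suppose a recruiter $v$ takes $w$ as its partner. Then $w$ heard $v$ in timestep 1, so $v$ is the only recruiter adjacent to $w$. Hence $w$ hears the confirmation in timestep 3 and takes $v$ as its partner. Conversely, an accepter $w$ takes $v$ as its partner only on hearing $(v,w)$ in timestep 3, which $v$ sends only after taking $w$. Matched nodes sleep from then on, so no partner is ever changed.
\end{proof}

Next we show that, when collisions are not too likely, a node's chance of being matched is at least proportional to its degree. In the next two lemmas, probabilities and expectations are conditional on the outcome of the first $t-1$ rounds, where $1\le t\le T$.

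\begin{lemma}\label{lem:round}
Suppose that $r(t)\,d(u,t-1)\le1/2$ for all $u\in V(t-1)$. Then each $v\in V(t-1)$ is matched in round $t$ with probability at least $d(v,t-1)\,r(t)^2/8$.
\end{lemma}

\begin{proof}
Write $r=r(t)$, and let $w$ be an unmatched neighbor of $v$. With probability $r^2/4$, node $v$ recruits and $w$ accepts. All three messages then get through, and $v$ is matched to $w$, unless another neighbor of $v$ accepts or another neighbor of $w$ recruits. That exception is independent of the roles of $v$ and $w$, and has probability at most
\[
\bigl(d(v,t-1)+d(w,t-1)\bigr)\frac r2\le\frac12 .
\]
So $v$ is matched to $w$ with probability at least $r^2/8$. These events are disjoint for the $d(v,t-1)$ choices of $w$.
\end{proof}

We now define the potential. It is scaled so that a node of load $1/2$ contributes exactly $1$.

\begin{definition}
Let $K=L/32$. For $0\le t\le T$, put
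\[
\Phi(t)=\sum_{v\in V(t)}\exp\Bigl(K\,r(t+1)\,d(v,t)-\frac K2\Bigr).
\]
\end{definition}

\begin{lemma}\label{lem:potential}
If $\Phi(t-1)<1$, then the conditional expectation of $\Phi(t)$ is at most $\Phi(t-1)$.
\end{lemma}

\begin{proof}
Every term of $\Phi(t-1)$ is less than $1$, so the hypothesis of Lemma~\ref{lem:round} holds. Fix $v\in V(t-1)$ and write $d=d(v,t-1)$. If $v$ is matched in round $t$, it contributes nothing to $\Phi(t)$, and otherwise $d(v,t)\le d$. Its expected contribution is therefore at most
\[
\Bigl(1-\frac{d\,r(t)^2}{8}\Bigr)e^{Kr(t+1)d-K/2}
\;\le\; e^{(Kr(t+1)-r(t)^2/8)\,d-K/2}
\;\le\; e^{Kr(t)d-K/2},
\]
by $1-x\le e^{-x}$ and the third part of~\eqref{eq:schedule}. The right side is the contribution of $v$ to $\Phi(t-1)$. Now sum over $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algorithm takes $3T=O(\Delta\log n)$ timesteps, and by Lemma~\ref{lem:handshake} it always outputs a matching $M$.

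\medskip\noindent\emph{Maximality.}
The expectation of $\min\{1,\Phi(t)\}$ is non-increasing in $t$: use Lemma~\ref{lem:potential} on the histories with $\Phi(t-1)<1$, and the trivial bound $1$ on the others. If $M$ is not maximal, some $v\in V(T)$ has $d(v,T)\ge1$, and then $\Phi(T)\ge1$ because $r(T+1)=1/2$. Since $r(1)\Delta<1/3$, we conclude that
\[
\Prob{M\text{ is not maximal}}\le\Exp\min\{1,\Phi(T)\}\le\Phi(0)\le ne^{-K/6}=ne^{-L/192}\le n^{-4}.
\]

\medskip\noindent\emph{Energy.}
Fix a node, and draw its roles for all $T$ rounds in advance, including those it will not use. Charge $2$ for each recruit role and $3$ for each accept role, and let $Y$ be the total charge. A recruiter is awake in timestep 3 only in the round in which it is matched, so the node spends at most $Y+1$ energy.

Put $B=L\log\Delta$, and note that $B\ge691\log n$. Since $1+3\Delta/2\le\Delta^2$,
\[
\Exp Y=\frac52\sum_{t=1}^Tr(t)\le\frac52\int_0^T\frac{ds}{2+3s/L}=\frac{5L}{6}\log\Bigl(1+\frac{3\Delta}2\Bigr)\le\frac{5B}3 .
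\]
Applying~\eqref{eq:chernoff} to $Y/3$, with $\mu=5B/9$ and $\delta=1/6$, gives
\[
\Prob{Y>35B/18}\le e^{-5B/972}\le n^{-7/2}.
\]
Outside this event, the node spends at most $35B/18+1\le2B\le2C(\log n)(\log\Delta)$ energy.

Summing over the nodes, and adding the probability that $M$ is not maximal, the total failure probability is at most $n^{-5/2}+n^{-4}\le n^{-2}$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{bfs}
G.~E. Blelloch, J.~T. Fineman, and J.~Shun.
Greedy sequential maximal independent set and matching are parallel on average.
In \emph{Proc.\ SPAA}, 2012. arXiv:1202.3205.

\bibitem{chang2018energy}
Y.-J. Chang, V.~Dani, T.~P. Hayes, Q.~He, W.~Li, and S.~Pettie.
The energy complexity of broadcast.
In \emph{Proc.\ PODC}, 2018.

\bibitem{changguan}
Y.-J. Chang and Y.~Z. Guan.
Energy-efficient aggregation and minimum-degree spanning trees in radio networks.
arXiv:2605.30546, 2026.

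\bibitem{dghp}
V.~Dani, A.~Gupta, T.~P. Hayes, and S.~Pettie.
Wake up and join me! An energy-efficient algorithm for maximal matching in radio networks.
\emph{Distributed Computing}, 36, 2023. Conference version in \emph{Proc.\ DISC}, LIPIcs 209, 19:1--19:14, 2021. Statement numbers refer to arXiv:2104.09096.

\bibitem{dp}
D.~P. Dubhashi and A.~Panconesi.
\emph{Concentration of Measure for the Analysis of Randomized Algorithms}.
Cambridge University Press, 2009.

\bibitem{es}
P.~Erd\H{o}s and J.~L. Selfridge.
On a combinatorial game.
\emph{Journal of Combinatorial Theory, Series A}, 14:298--301, 1973.

\bibitem{raghavan}
P.~Raghavan.
Probabilistic construction of deterministic algorithms: approximating packing integer programs.
\emph{Journal of Computer and System Sciences}, 37:130--143, 1988.

\end{thebibliography}

\end{document}
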